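\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large and moderate deviation estimates for the left random walk on $GL_d(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuny, Dedecker and Merlev\`ede studied the large and moderate deviations of the left random walk on $GL_d(\R)$, under conditions ranging from a first moment to super-exponential moments. We give a short proof of their theorems, with the same hypotheses and conclusions. It starts from the observation that two trajectories on the projective space spend a bounded expected time at each dyadic distance from one another.
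\end{abstract}

\section{Introduction}

Let $Y_1,Y_2,\ldots$ be independent random elements of $G=GL_d(\R)$, $d\ge2$, with the same law $\mu$, and put $A_0=\mathrm{Id}$, $A_k=Y_k\cdots Y_1$. We use the euclidean norm and the associated operator norm, and we set $N(g)=\max(\|g\|,\|g^{-1}\|)$.

Throughout, $\log N$ is $\mu$-integrable, and the closed semi-group generated by the support of $\mu$ is \emph{strongly irreducible} (it preserves no finite union of non-zero proper subspaces) and \emph{proximal} (one of its elements has a simple dominant eigenvalue). Points of the projective space $X$ are represented by unit vectors. The Markov operator $Pf(x)=\int f(gx)\mu(dg)$ on $X$ has a unique invariant probability $\nu$ (see \cite{BL}). The norm cocycle and the Lyapunov exponent are
$$
\sigma(g,x)=\log\|gx\|\, ,\qquad \lambda_\mu=\iint\sigma(g,x)\,\mu(dg)\,\nu(dx)\, .
$$
We are interested in the size of
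$$
Q_n(t)=\sup_{x\in X}\P\Big(\max_{1\le k\le n}|S_{k,x}|>t\Big)\, ,\qquad\text{where } S_{k,x}=\log\|A_kx\|-k\lambda_\mu\, .
$$

Under an exponential moment, the study of these deviations goes back to Le Page \cite{L}. Benoist and Quint \cite{BQ} proved complete convergence under polynomial moments, and obtained a martingale-coboundary decomposition under a second moment from the log-regularity of stationary measures. Another route to this decomposition, initiated by Jan \cite{Jan} and developed by Cuny, Dedecker and Jan \cite{CDJ}, compares two trajectories driven by the same matrices. It rests on a complete convergence theorem for the logarithm of their distance, and it is the route followed in the recent work \cite{CSXZ} on Berry--Esseen bounds.

Building on \cite{BQ} and \cite{CDJ}, Cuny, Dedecker and Merlev\`ede \cite{CDM} estimated $Q_n(n^\alpha y)$ for $\alpha\in(1/2,1]$ over the whole scale of moment conditions, and proved a functional moderate deviation principle. Their proofs also call on a different martingale inequality for almost every range of moments, on a dyadic maximal inequality for adapted sequences, and on Puhalskii's moderate deviation principle for martingales.

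In this paper we prove their six deviation theorems (Theorems 2.1--2.3, 3.1, 4.1 and 4.2 of \cite{CDM}) without any of these tools. Apart from Doob's inequality, we quote two classical facts: the limit points of $A_n/\|A_n\|$ have rank one (Theorem \ref{FGR}), and bounded iid variables satisfy the functional moderate deviation principle (Theorem \ref{Mog}). We need neither the regularity of $\nu$, nor the simplicity of the top Lyapunov exponent, nor any prior deviation estimate for the walk.

In Section \ref{sec:coupling} we obtain a coupling estimate by counting visits, which is the main new step. In Section \ref{sec:exp} we treat exponential moments, and we reduce the moderate deviation principle to the iid case. Weak and strong moments are considered in Sections \ref{sec:weak} and \ref{sec:strong}, where one second-moment inequality serves for every order $p$. Three elementary estimates are proved in the Appendix.

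\smallskip

We shall use the following notations: $\F_k$ is the $\sigma$-algebra generated by $Y_1,\ldots,Y_k$, and $X_{k,x}=\sigma(Y_k,A_{k-1}x)$, so that $S_{n,x}=\sum_{k=1}^n(X_{k,x}-\lambda_\mu)$. Let $L_k=1+\log N(Y_k)$, $L=L_1$ and $\kappa=1+|\lambda_\mu|$. Then $|X_{k,x}|\le L_k$ and $|X_{k,x}-\lambda_\mu|\le\kappa L_k$. For $m\in[1,\infty]$, let
$$
B(m)=\E\big(L\min(L,m)\big)\, .
$$
Constants denoted by $C$ depend only on $\mu$ and on the exponents $r,p,\alpha$, while $C_y$ and $O(\cdot)$ may also depend on $y$.

\section{A coupling estimate}\label{sec:coupling}

The next result is due to Furstenberg and to Guivarc'h and Raugi, and it requires no moment. It is Theorem III.3.1 of \cite{BL} applied to the transposed matrices, whose law is also strongly irreducible and proximal.

\begin{Theorem}\label{FGR}
There is a random unit vector $z$ such that $\P(\langle x,z\rangle=0)=0$ for every $x\ne0$, and such that, almost surely, every limit point of ${}^t\!A_n/\|A_n\|$ has range $\R z$.
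\end{Theorem}

Let $\dist(x,x')=\|x\wedge x'\|\le1$ be the usual distance on $X$.

\begin{Lemma}\label{visits}
There is an integer $k_0$ such that, for any $x,x'\in X$ and $s>0$,
$$
\E\,\#\big\{k\ge0:\ s/2<\dist(A_kx,A_kx')\le s\big\}\le 2k_0\, .
$$
\end{Lemma}

\begin{Proposition}\label{coupling}
For any $x,x'\in X$ and $m\in[1,\infty]$,
$$
\sum_{k\ge0}\Big(1-\frac1m\Big)^k\,\E|X_{k+1,x}-X_{k+1,x'}|\le CB(m)\, .
$$
\end{Proposition}

\begin{Remark}
Proposition \ref{coupling} replaces Proposition 3 of \cite{CDJ}. The latter has the supremum over $x,x'$ inside the sum, and so calls for a rate of contraction. We only need to know how long the two trajectories stay at each scale, and not when they are there. The way of counting is the familiar one for the renewal measure of a transient walk. Much finer contraction estimates without moments have been obtained by P\'eneau \cite{Pe}, through a long pivoting construction.
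\end{Remark}

\noindent{\bf Proof of Lemma \ref{visits}.} Any limit point $\pi$ of $A_k/\|A_k\|$ has rank one and satisfies $\|\pi x\|=|\langle x,z\rangle|$. Hence, almost surely,
\begin{equation}\label{rankone}
\sup_{\|x\|=1}\left|\frac{\|A_kx\|}{\|A_k\|}-|\langle x,z\rangle|\right|\to0\qquad\text{and}\qquad\frac{\|\wedge^2A_k\|}{\|A_k\|^2}\to0\, .
\end{equation}
The functions $x\mapsto\P(|\langle x,z\rangle|\le2\varepsilon)$ are upper semi-continuous and decrease to $0$ with $\varepsilon$. By Dini's theorem, we can fix $\varepsilon>0$ for which this probability is at most $1/8$ for all $x$. Then fix $k_0$ such that, with probability at least $3/4$, the two quantities in \eqref{rankone} are at most $\varepsilon$ and $\varepsilon^2/2$ respectively for all $k\ge k_0$. For any given $x,x'$, it follows that with probability at least $1/2$,
\begin{equation}\label{escape}
\dist(A_kx,A_kx')\le\frac{\|\wedge^2A_k\|}{\|A_kx\|\,\|A_kx'\|}\dist(x,x')\le\frac12\dist(x,x')\quad\text{for all }k\ge k_0\, .
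\end{equation}
Let $J$ be the number of visits of $\dist(A_kx,A_kx')$ to $(s/2,s]$. Apply \eqref{escape} and the strong Markov property at the time of the $(jk_0+1)$th visit. This gives $\P(J>(j+1)k_0)\le\P(J>jk_0)/2$, whence $\E J\le2k_0$. $\Diamond$

\medskip

\noindent{\bf Proof of Proposition \ref{coupling}.} Choosing the signs so that $\|x-x'\|\le\sqrt2\dist(x,x')$, we get the standard bound
$$
|\sigma(g,x)-\sigma(g,x')|\le 2(1+\log N(g))\min\big(1,N(g)^2\dist(x,x')\big)\, .
$$
By Lemma \ref{visits} with $s=2^{-j}$, for any fixed $g$,
$$
\sum_{k\ge0}\E\min\big(1,N(g)^2\dist(A_kx,A_kx')\big)\le2k_0\sum_{j\ge0}\min\big(1,N(g)^22^{-j}\big)\le6k_0(1+\log N(g))\, .
$$
With the weights $(1-1/m)^k$, the sum on the left is also at most $m$. Since $Y_{k+1}$ is independent of $A_k$, integrating in $g$ gives the result with $C=12k_0$. $\Diamond$

\medskip

Let $R(x)=\int\sigma(g,x)\mu(dg)-\lambda_\mu$. This function is bounded, $P^kR(x)=\E X_{k+1,x}-\lambda_\mu$, and $\nu(P^kR)=0$. Hence $|P^kR(x)|\le\int\E|X_{k+1,x}-X_{k+1,x'}|\,\nu(dx')$. Put $\rho=1-1/m$. By Proposition \ref{coupling}, if $B(m)<\infty$, the series $\psi_m=\sum_{k\ge0}\rho^kP^kR$ converges absolutely and boundedly, and
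\begin{equation}\label{resolvent}
\psi_m=R+\rho P\psi_m\, ,\qquad\|\psi_m\|_\infty\le CB(m)\, .
\end{equation}

When $\E L^2<\infty$ we may take $m=\infty$. We then write $\psi=\psi_\infty$, and we recover the decomposition of \cite{BQ}, in the manner of Gordin \cite{Go}:
\begin{equation}\label{mart}
M_{n,x}:=S_{n,x}+\psi(A_nx)-\psi(x)\quad\text{is a martingale.}
\end{equation}
Its $k$th increment is at most $cL_k$ in absolute value, where $c=\kappa+2\|\psi\|_\infty$. Let $V=\int\E M_{1,x}^2\,\nu(dx)$.

\begin{Lemma}\label{variance}
Assume that $\E L^2<\infty$. Then, uniformly in $x,x'\in X$,
$$
\|M_{n,x}-M_{n,x'}\|_2=o(\sqrt n)\qquad\text{and}\qquad n^{-1}\E M_{n,x}^2\to V\, .
$$
The same holds with $S$ in place of $M$.
\end{Lemma}

\noindent{\bf Proof.} Let $\Delta_k=X_{k,x}-X_{k,x'}$ and $K=CB(\infty)$. Then $|\Delta_k|\le2L_k$ and, by Proposition \ref{coupling}, $\sum_{j>k}\E(|\Delta_j|\mid\F_k)\le K$ for all $k\ge0$. Hence, for any $u>0$,
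$$
\E(S_{n,x}-S_{n,x'})^2\le\sum_{k=1}^n\E\Delta_k^2+2K^2\le2uK+4n\,\E(L^2\I_{L>u})+2K^2\, .
$$
As $u$ is arbitrary and $M-S$ is bounded, the first assertion follows. The second follows from the first, because $\int\E M_{n,x'}^2\,\nu(dx')=nV$ by orthogonality and invariance. $\Diamond$

\section{The case of exponential-type moments}\label{sec:exp}

\subsection{Large deviations}

\begin{Theorem}\label{thexp}
Assume that $\int e^{\delta(\log N)^r}d\mu<\infty$ for some $r,\delta>0$. There is $C>0$ such that, for any $y>0$,
\begin{align*}
\limsup_{n\to\infty}n^{-1}\log Q_n(ny)&\le-C\big(y^2\I_{y<1}+y^r\I_{y\ge1}\big)&&\text{if }r\ge1\, ,\\
\limsup_{n\to\infty}n^{-r}\log Q_n(ny)&\le-Cy^r&&\text{if }r<1\, .
\end{align*}
\end{Theorem}

We shall use the following form of the truncated exponential bound of Fuk and Nagaev \cite{FN}, which is proved in the Appendix.

\begin{Lemma}\label{chernoff}
Let $(\xi_j)$ be martingale differences for a filtration $(\mathcal G_j)$, with $\E(\xi_j^2\mid\mathcal G_{j-1})\le v$ and $|\xi_j|\le\eta_j$. Assume that $\eta_j$ is $\mathcal G_j$-measurable, independent of $\mathcal G_{j-1}$, and distributed as $\eta$. For $\theta>0$ and $u\in(0,\infty]$, let
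$$
\gamma(\theta,u)=\E\big(\eta^2(e^{\theta\eta}-1)\I_{\eta\le u}\big)\, ,\qquad H_n(u)=\sum_{j=1}^n\eta_j\I_{\eta_j>u}\, .
$$
Then, for any $t>0$,
$$
\P\Big(\max_{k\le n}|\xi_1+\cdots+\xi_k|>t+H_n(u)\Big)\le2\exp\Big(-\theta t+\frac{n\theta^2}2\big(v+\gamma(\theta,u)\big)\Big)\, .
$$
\end{Lemma}

\noindent{\bf Proof of Theorem \ref{thexp}.} Apply the lemma to \eqref{mart}, with $\eta_j=cL_j$, $v=\E\eta^2$ and $t=ny-2\|\psi\|_\infty$. For $n$ large,
\begin{equation}\label{basicexp}
Q_n(ny)\le n\P(\eta>u)+2\exp\Big(-\theta t+\frac{n\theta^2}2\,\E\big(\eta^2e^{\theta\eta\I_{\eta\le u}}\big)\Big)\, .
\end{equation}
Fix $a>0$ such that $\E e^{2a\eta^r}<\infty$.

\smallskip

{\it The case $r\ge1$.} Choose $\theta_0>0$ with $\theta_0\E(\eta^2e^{\theta_0\eta})\le1$. With $u=\infty$ and $\theta=\theta_0\min(y,1)$, \eqref{basicexp} gives $Q_n(ny)=O(e^{-n\theta y/2})$. This proves the claim for $y$ in any bounded interval. For $y$ larger than a constant, we use $|S_{k,x}|\le\eta_1+\cdots+\eta_k$ and convexity:
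$$
Q_n(ny)\le\P\Big(\sum_{j=1}^n\eta_j^r>ny^r\Big)\le\big(e^{-2ay^r}\E e^{2a\eta^r}\big)^n\le e^{-nay^r}\, .
$$

{\it The case $r<1$.} Take $u=t$ and $\theta=at^{r-1}$, so that $\theta\eta\le a\eta^r$ on $\{\eta\le u\}$. Then \eqref{basicexp} gives
$$
Q_n(ny)\le Cne^{-2at^r}+2\exp(-at^r+Cnt^{2r-2})\, ,
$$
and $nt^{2r-2}=O(n^{2r-1})=o(n^r)$. $\Diamond$

\subsection{Moderate deviations}

Let $(b_n)$ be positive numbers such that
\begin{equation}\label{seq}
b_n\text{ and }n/b_n\text{ increase strictly to }\infty\, ,\qquad a_n:=b_n^2/n\to\infty\, .
\end{equation}
Let $Z_{n,x}(t)=S_{[nt],x}/b_n$, viewed in $D([0,1])$ with the Skorokhod topology. For $v>0$, let $I_v(\varphi)=\frac1{2v}\int_0^1\varphi'(t)^2dt$ if $\varphi$ is absolutely continuous with $\varphi(0)=0$, and $I_v(\varphi)=\infty$ otherwise. Let $I_0$ be $0$ at $\varphi=0$ and $\infty$ elsewhere. These functions have compact level sets in $C([0,1])$.

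\begin{Theorem}\label{thmdp}
Assume \eqref{seq}, $\int(\log N)^2d\mu<\infty$, and
\begin{equation}\label{arc}
a_n^{-1}\log\big(n\,\mu\{\log N>b_n\}\big)\to-\infty\, .
\end{equation}
Then $n^{-1}\E S_{n,x}^2\to V$ for every $x$ and, for any Borel set $\Gamma\subset D([0,1])$,
\begin{multline*}
-\inf_{\Gamma^\circ}I_V\le\liminf_{n\to\infty}a_n^{-1}\log\inf_x\P(Z_{n,x}\in\Gamma)\\
\le\limsup_{n\to\infty}a_n^{-1}\log\sup_x\P(Z_{n,x}\in\Gamma)\le-\inf_{\bar\Gamma}I_V\, .
\end{multline*}
\end{Theorem}

\begin{Remark}
Condition \eqref{arc} is the tail condition of Arcones used in \cite{CDM}. It is known that $V>0$ (see \cite{BQ}), so the convention for $I_0$ is immaterial. We shall not need this fact.
\end{Remark}

We shall compare $S_{k,x}$ with a sum of bounded iid variables, to which the following theorem of Mogulskii applies (see \cite{Mo}, and also \cite{HuL}).

\begin{Theorem}\label{Mog}
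Let $(\zeta_j)$ be bounded, centered and iid, with variance $v$. Assume that $\beta_n/\sqrt n\to\infty$ and $\beta_n/n\to0$. Then the polygonal lines through the points $(j/n,(\zeta_1+\cdots+\zeta_j)/\beta_n)$, $0\le j\le n$, satisfy the large deviation principle in $C([0,1])$ with speed $\beta_n^2/n$ and rate function $I_v$.
\end{Theorem}

The comparison only requires $\E L^2<\infty$. Fix an integer $l\ge1$ and a bounded centered function $\zeta_1$ of $(Y_1,\ldots,Y_l)$. Let $\zeta_j$ be the same function of the $j$th block $(Y_{(j-1)l+1},\ldots,Y_{jl})$, and put
$$
T_k=\sum_{j\le k/l}\zeta_j\, ,\qquad w=\frac1l\sup_x\E(M_{l,x}-\zeta_1)^2\, ,\qquad\eta_j=c'\max_{(j-1)l<k\le jl}L_k\, ,
$$
where $c'=(l+1)c+\|\zeta_1\|_\infty$. By the Markov property, the variables $\xi_j=M_{jl,x}-M_{(j-1)l,x}-\zeta_j$ satisfy the hypotheses of Lemma \ref{chernoff}, with $\mathcal G_j=\F_{jl}$ and $v=lw$. Moreover, for $1\le k\le n$,
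$$
|S_{k,x}-M_{l[k/l],x}|\le\eta_{\lceil k/l\rceil}\le u+H_n(u)\, .
$$
Applying Lemma \ref{chernoff} to the first $[n/l]$ blocks, we obtain, for every $x$,
\begin{equation}\label{block}
\P\Big(\max_{k\le n}|S_{k,x}-T_k|>t+u+2H_n(u)\Big)\le2\exp\Big(-\theta t+\frac{n\theta^2}2\big(w+\gamma(\theta,u)\big)\Big)\, .
\end{equation}
The condition \eqref{arc} enters only through the next lemma, which is proved in the Appendix.

\begin{Lemma}\label{tail}
Under the hypotheses of Theorem \ref{thmdp}, for $\eta=c'\max(L_1,\ldots,L_l)$, $\delta\in(0,1]$ and $\tau>0$,
$$
a_n^{-1}\log\big(n\P(\eta>\delta b_n)\big)\to-\infty\qquad\text{and}\qquad\gamma(\tau b_n/n,\delta b_n)\to0\, .
$$
\end{Lemma}

\noindent{\bf Proof of Theorem \ref{thmdp}.} The convergence to $V$ is part of Lemma \ref{variance}.

Let $\varepsilon>0$. We can choose $l$ and $\zeta_1$ so that $\E\zeta_1^2=lV$ and $w\le\varepsilon$. Indeed, fix $x_0$, take a bounded centered function of $(Y_1,\ldots,Y_l)$ within $\mathbb L^2$-distance $1$ of $M_{l,x_0}$, and rescale it to have variance $lV$ (take $\zeta_1=0$ if $V=0$). By Lemma \ref{variance}, $\sup_x\|M_{l,x}-\zeta_1\|_2=o(\sqrt l)$ as $l\to\infty$.

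Let $W_n$ be the polygonal line built from $\zeta_1,\ldots,\zeta_{[n/l]}$ and normalized by $b_n$. It does not depend on $x$, and $|W_n(t)-T_{[nt]}/b_n|\le\|\zeta_1\|_\infty/b_n$. Apply Theorem \ref{Mog} along each residue class of $n$ modulo $l$. Since $b_n^2/[n/l]\sim la_n$ and $lI_{lV}=I_V$, we see that $W_n$ satisfies the large deviation principle with speed $a_n$ and rate function $I_V$, whatever the value of $\varepsilon$.

Let $\delta\in(0,1]$. In \eqref{block}, take $t=u=\delta b_n$ and $\theta=\delta b_n/(\varepsilon n)$. Since $\P(H_n(u)>0)\le n\P(\eta>u)$, Lemma \ref{tail} gives
\begin{equation}\label{approx}
\limsup_{n\to\infty}a_n^{-1}\log\sup_x\P\Big(\sup_t|Z_{n,x}(t)-W_n(t)|>3\delta\Big)\le-\frac{\delta^2}{2\varepsilon}\, .
\end{equation}

We conclude by the usual argument of exponential approximation (see \cite{DZ}), recalling that the Skorokhod distance is at most the uniform distance. Let $F$ be closed, and let $F^{3\delta}$ be its closed $3\delta$-neighbourhood. By \eqref{approx},
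$$
\limsup_{n\to\infty}a_n^{-1}\log\sup_x\P(Z_{n,x}\in F)\le-\min\Big(\inf_{F^{3\delta}}I_V,\frac{\delta^2}{2\varepsilon}\Big)\, .
$$
Letting $\varepsilon\to0$ and then $\delta\to0$ gives the upper bound, since $I_V$ has compact level sets. For the lower bound, let $\varphi\in\Gamma^\circ$ with $I_V(\varphi)<\infty$. Choose $\delta$ such that $\Gamma$ contains the ball of radius $6\delta$ around $\varphi$, and then $\varepsilon$ such that $\delta^2/(2\varepsilon)>I_V(\varphi)$. We have
$$
\P(Z_{n,x}\in\Gamma)\ge\P\Big(\sup_t|W_n-\varphi|<3\delta\Big)-\P\Big(\sup_t|Z_{n,x}-W_n|>3\delta\Big)\, .
$$
The first term on the right is at least $\exp(-a_n(I_V(\varphi)+o(1)))$. By \eqref{approx}, the second is negligible in comparison, uniformly in $x$. $\Diamond$

\section{The case of weak moments}\label{sec:weak}

\begin{Theorem}\label{thweak}
Let $p>1$ and assume that $\sup_{t>0}t^p\mu\{\log N>t\}<\infty$. Let $\alpha\in(1/2,1]$ with $\alpha p\ge1$. There is $C>0$ such that, for any $y>0$,
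$$
\limsup_{n\to\infty}n^{\alpha p-1}Q_n(n^\alpha y)\le Cy^{-p}\, .
$$
\end{Theorem}

The next inequality needs only a first moment. Its proof, given in the Appendix, uses \eqref{resolvent} with $m$ finite, as in the resolvent method of Kipnis and Varadhan \cite{KV} and of Maxwell and Woodroofe \cite{MW}.

\begin{Proposition}\label{second}
There is $C>0$ such that, if $1\le m\le\min(n,u)$ and $t\ge CnB(m)/m$, then
$$
Q_n(t)\le n\P(L>u)+\frac{Cn}{t^2}\Big(\E(L^2\I_{L\le u})+B(m)\Big)\, .
$$
\end{Proposition}

Take $m=u=t$, and note that $t^2\P(L>t)+\E(L^2\I_{L\le t})\le B(t)$. We get
\begin{equation}\label{vbe}
Q_n(t)\le CnB(t)/t^2\qquad\text{for }1\le t\le n\, .
\end{equation}
The restriction on $t$ has disappeared, because the right-hand side exceeds $1$ when it fails.

Since $Q_n$ is a supremum over starting points, the argument of Hoffmann-J{\o}rgensen \cite{HJ} applies to it. Stop the walk at the first time $k\le n$ where $|S_{k,x}|>t$. Unless some $\kappa L_j$, $j\le n$, exceeds $t$, we have $|S_{k,x}|\le2t$ at that time. The strong Markov property therefore gives $Q_n(2t+s)\le n\P(\kappa L>t)+Q_n(t)Q_n(s)$ for $s,t>0$. By induction, for any integer $q\ge1$,
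\begin{equation}\label{hj}
Q_n(2qt)\le Q_n((2q-1)t)\le qn\P(\kappa L>t)+Q_n(t)^q\, .
\end{equation}

\noindent{\bf Proof of Theorem \ref{thweak}.}

{\it The case $\alpha p=1$.} Then $1<p<2$ and $\alpha<1$. Integrating the tail of $L$ gives $B(t)\le Ct^{2-p}$. For $n$ large, \eqref{vbe} applies to $t=n^\alpha y$ and yields $Q_n(n^\alpha y)\le Cy^{-p}$.

\smallskip

{\it The case $\alpha p>1$.} Fix $s$ with $1/\alpha<s<\min(p,2)$, and an integer $q$ with $q(\alpha s-1)>\alpha p-1$. Then $B(t)\le t^{2-s}\E L^s$, with $\E L^s<\infty$. For $t=n^\alpha y/(2q)$, \eqref{vbe} gives $Q_n(t)\le Q_n(\min(t,n))=O(n^{1-\alpha s})$. Hence, by \eqref{hj}, there is $\varepsilon>0$ such that
\begin{equation}\label{onejump}
Q_n(n^\alpha y)\le qn\P\Big(L>\frac{n^\alpha y}{2q\kappa}\Big)+O(n^{1-\alpha p-\varepsilon})\, .
\end{equation}
The first term on the right is at most $Cn^{1-\alpha p}y^{-p}$. $\Diamond$

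\section{The case of strong moments}\label{sec:strong}

\begin{Theorem}\label{thstrong}
Let $p\ge1$ and assume that $\int(\log N)^pd\mu<\infty$. Let $\alpha\in(1/2,1]$ with $\alpha p\ge1$. Then, for any $y>0$,
$$
\sum_{n\ge1}n^{\alpha p-2}Q_n(n^\alpha y)<\infty\, .
$$
\end{Theorem}

\begin{Theorem}\label{thlil}
Assume that $\int(\log N)^2d\mu<\infty$. Then, for any $y>\sqrt V$,
$$
\sum_{n\ge3}n^{-1}Q_n\big(y\sqrt{2n\log\log n}\big)<\infty\, .
$$
\end{Theorem}

\begin{Remark}
For $\alpha=1$ and $p>1$, Theorem \ref{thstrong} goes back to \cite{BQ}. The truncation in the proof of Theorem \ref{thlil} is the one used by de Acosta \cite{dA} for iid variables, and also in \cite{CDM}.
\end{Remark}

\noindent{\bf Proof of Theorem \ref{thstrong}.}

{\it The case $\alpha p>1$.} Use \eqref{onejump}, together with the fact that $\sum_nn^{\alpha p-1}\P(L>an^\alpha)<\infty$ for every $a>0$ when $\E L^p<\infty$.

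\smallskip

{\it The case $\alpha p=1$, $p>1$.} Here $1/2<\alpha<1$. By \eqref{vbe}, and up to finitely many terms, the series is at most
$$
C_y\,\E\Big(L\sum_{n\ge1}\min(n^{-\alpha},Ln^{-2\alpha})\Big)\le C_y\,\E L^p\, ,
$$
as one sees by splitting the sum at $n=L^p$.

\smallskip

{\it The case $\alpha=p=1$.} By dominated convergence, $B(m)/m\to0$. Fix $m$ with $CB(m)/m\le y$, and apply Proposition \ref{second} with $u=n\ge m$ and $t=ny$:
$$
n^{-1}Q_n(ny)\le\P(L>n)+C_yn^{-2}\big(\E(L^2\I_{L\le n})+B(m)\big)\, .
$$
The right-hand side is summable since $\E L<\infty$. $\Diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{thlil}.} Choose $v$ and $y'$ with $\sqrt V<\sqrt v<y'<y$. We use \eqref{block} with $\zeta_1=0$, and with $l$ so large that $w<v$ (Lemma \ref{variance}). Let $h_n=\log\log n$ and
$$
t_n=y'\sqrt{2nh_n}\, ,\qquad\theta_n=\frac{t_n}{nv}\, ,\qquad u_n=\frac1{\theta_n}=\frac v{y'}\sqrt{\frac n{2h_n}}\, .
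$$
By dominated convergence, $\gamma(\theta_n,u_n)\to0$. So, for $n$ large, the right-hand side of \eqref{block} is at most $2\exp(-t_n^2/(2nv))=2(\log n)^{-y'^2/v}$. Since $u_n=o(t_n)$, Markov's inequality for $H_n(u_n)$ gives, for $n$ large,
$$
\frac1nQ_n\big(y\sqrt{2nh_n}\big)\le\frac2{n(\log n)^{y'^2/v}}+C_y\frac{\E(\eta\I_{\eta>u_n})}{\sqrt{nh_n}}\, .
$$
The first term is summable. Since $\sum_{3\le k\le n}(kh_k)^{-1/2}=O(u_n)$, we have $\sum_n(nh_n)^{-1/2}\I_{u_n<\eta}\le C_y\eta$. Hence the sum of the second terms is at most $C_y\E\eta^2<\infty$. $\Diamond$

\section{Appendix}

\subsection{Proof of Lemma \ref{chernoff}}

If $|\xi|\le\eta$, then
$$
\exp(\theta\xi-\theta\eta\I_{\eta>u})\le1+\theta\xi+\tfrac12\theta^2\xi^2\exp(\theta\eta\I_{\eta\le u})\, .
$$
For $\eta\le u$ this is Taylor's formula. For $\eta>u$, the left-hand side is at most $e^{\min(\theta\xi,0)}\le1+\theta\xi+\theta^2\xi^2/2$. Taking conditional expectations, we see that
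$$
\exp\Big(\theta(\xi_1+\cdots+\xi_k)-\theta H_k(u)-\tfrac12k\theta^2\big(v+\gamma(\theta,u)\big)\Big)
$$
is a positive supermartingale starting from $1$. Apply the maximal inequality to it, and do the same with $-\xi_j$ in place of $\xi_j$. $\Diamond$

\subsection{Proof of Lemma \ref{tail}}

We first show that, for every $K>0$, there is $s_K$ such that
\begin{equation}\label{tailbound}
s^2\P(\eta>s)\le\exp(-Ksb_n/n)\qquad\text{whenever }s_K\le s\le b_n\, .
\end{equation}
For $s$ large, let $k$ be defined by $b_k\le s/(2c')<b_{k+1}$. Then $k\le n$, and $k\to\infty$ with $s$. By \eqref{seq}, $b_{k+1}\le2b_k$ and $b_k/k\ge b_n/n$, so that $s\le4c'b_k$ and $4c'a_k\ge sb_n/n$. By \eqref{arc}, for $s$ large enough,
$$
s^2\P(\eta>s)\le(4c')^2\,l\,a_k\cdot k\mu\{\log N>b_k\}\le\exp(-4c'Ka_k)\, ,
$$
and \eqref{tailbound} follows.

The first assertion of the lemma is obtained by taking $s=\delta b_n$, since $n=o(b_n^2)$. For the second, let $\theta=\tau b_n/n$, which tends to $0$. The contribution of $\{\eta\le1/\theta\}$ to $\gamma(\theta,\delta b_n)$ tends to $0$ by dominated convergence. For $j\ge1$ with $j/\theta\le b_n$, and as soon as $1/\theta\ge s_K$, the contribution of $\{j/\theta<\eta\le(j+1)/\theta\}$ is at most
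$$
4e^{j+1}(j/\theta)^2\,\P(\eta>j/\theta)\le4e^{j+1-Kj/\tau}\, .
$$
The sum of these bounds over $j\ge1$ tends to $0$ as $K\to\infty$. $\Diamond$

\subsection{Proof of Proposition \ref{second}}

Write $x_j=A_jx$, $f=\psi_m$ and $\rho=1-1/m$. Consider the martingale differences
\begin{align*}
\xi_j&=X_{j,x}\I_{L_j\le u}-\E(X_{j,x}\I_{L_j\le u}\mid\F_{j-1})\, ,\\
\xi'_j&=\rho f(x_j)-\rho Pf(x_{j-1})=\rho f(x_j)-(f-R)(x_{j-1})\, ,
\end{align*}
where the last equality comes from \eqref{resolvent}. Outside an event of probability at most $n\P(L>u)$, we have $L_j\le u$ for all $j\le n$, and then
$$
X_{j,x}-\lambda_\mu=\xi_j+\xi'_j+f(x_{j-1})-\rho f(x_j)-\E(X_{j,x}\I_{L_j>u}\mid\F_{j-1})\, .
$$
Since $m\le\min(n,u)$, we have $\E(L\I_{L>u})\le B(m)/m$ and $n/m\ge1$. Summing, we get for $k\le n$
$$
\Big|S_{k,x}-\sum_{j=1}^k(\xi_j+\xi'_j)\Big|\le\Big(2+\frac nm\Big)\|f\|_\infty+\frac{nB(m)}m\le\frac t2\, ,
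$$
provided the constant in the condition on $t$ is large enough.

Now $\E\xi_j^2\le\E(L^2\I_{L\le u})$, while the variances of the $\xi'_j$ telescope:
$$
\E\xi_j'^{\,2}=\rho^2\E f(x_j)^2-\E(f-R)(x_{j-1})^2\le\E f(x_j)^2-\E f(x_{j-1})^2+2\|R\|_\infty\|f\|_\infty\, .
$$
As $\|f\|_\infty\le m\|R\|_\infty\le n\|R\|_\infty$, it follows that
$$
\sum_{j=1}^n\E\xi_j'^{\,2}\le3n\|R\|_\infty\|f\|_\infty\le CnB(m)\, .
$$
Doob's inequality for the martingale $\sum_{j\le k}(\xi_j+\xi'_j)$ completes the proof. $\Diamond$

\section{Other cocycles}

After Proposition \ref{coupling}, we used only the cocycle identity, the invariance of $\nu$, and the bound $|X_{k,x}|\le L_k$. The theorems therefore hold for any continuous cocycle over an action on a compact metric space which satisfies the conclusion of Proposition \ref{coupling}, with $\sup_x|\sigma(g,x)|$ in place of $\log N(g)$. The extensions indicated in Section 6 of \cite{CDM} are made under other hypotheses, such as centerability, and we do not consider them here.

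\begin{thebibliography}{99}
\small

\bibitem{dA} A. de Acosta, A new proof of the Hartman--Wintner law of the iterated logarithm. {\it Ann. Probab.} 11 (1983), 270--276.

\bibitem{BQ} Y. Benoist and J.-F. Quint, Central limit theorem for linear groups. {\it Ann. Probab.} 44 (2016), 1308--1340.

\bibitem{BL} P. Bougerol and J. Lacroix, {\it Products of random matrices with applications to Schr\"odinger operators}. Birkh\"auser, 1985.

\bibitem{CSXZ} Z.-J. Cai, Q.-M. Shao, H. Xiao and Z.-S. Zhang, Berry--Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment. arXiv:2610.33342.

\bibitem{CDJ} C. Cuny, J. Dedecker and C. Jan, Limit theorems for the left random walk on $GL_d(\R)$. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 1839--1865.

\bibitem{CDM} C. Cuny, J. Dedecker and F. Merlev\`ede, Large and moderate deviations for the left random walk on $GL_d(\R)$. {\it ALEA} 14 (2017), 503--527. We follow the numbering of arXiv:1610.07361.

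\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large deviations techniques and applications}, 2nd ed. Springer, 1998.

\bibitem{FN} D. Kh. Fuk and S. V. Nagaev, Probability inequalities for sums of independent random variables. {\it Theory Probab. Appl.} 16 (1971), 643--660.

\bibitem{Go} M. I. Gordin, The central limit theorem for stationary processes. {\it Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Sums of independent Banach space valued random variables. {\it Studia Math.} 52 (1974), 159--186.

\bibitem{HuL} Y. Hu and T.-Y. Lee, Moderate deviation principles for trajectories of sums of independent Banach space valued random variables. {\it Trans. Amer. Math. Soc.} 355 (2003), 3047--3064.

\bibitem{Jan} C. Jan, {\it Vitesse de convergence dans le TCL pour des processus associ\'es \`a des syst\`emes dynamiques ou des produits de matrices al\'eatoires}. Thesis, Universit\'e de Rennes 1, 2001.

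\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. {\it Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{L} \'E. Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires. {\it Lecture Notes in Math.} 928, Springer, 1982, 258--303.

\bibitem{MW} M. Maxwell and M. Woodroofe, Central limit theorems for additive functionals of Markov chains. {\it Ann. Probab.} 28 (2000), 713--724.

\bibitem{Mo} A. A. Mogulskii, Large deviations for trajectories of multidimensional random walks. {\it Theory Probab. Appl.} 21 (1977), 300--315.

\bibitem{Pe} A. P\'eneau, Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions. arXiv:2402.05751.

\end{thebibliography}

\end{document}
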